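\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Et}{Et}
\DeclareMathOperator{\sEt}{sEt}
\DeclareMathOperator{\HRR}{HRR}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}{\overline}
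\newcommand{\op}{\mathrm{op}}
\newcommand{\dfn}{\textbf}

\begin{document}

\title{Rigid Hypercovers as Projective Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Isaksen's hypercover descent theorem for the \'etale
topological type. Taken together, the rigid hypercovers of a scheme form a
projective resolution in a category of pro-objects, and the theorem is the
comparison of two such resolutions. The proof uses no cohomology, fundamental
groups or sheaf theory. We also recover the comparison with Friedlander's type
of a simplicial scheme, and the \'etale realization functor on $\A^1$-homotopy
theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Friedlander's \'etale topological type \cite{F}, a refinement of the
construction of Artin and Mazur \cite{AM}, assigns a pro-space $\Et X$ to a
scheme $X$. Isaksen \cite{I} extended it to a realization functor on the
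$\A^1$-homotopy theory of Morel and Voevodsky \cite{MV}. The extension rests on
his descent theorem \cite[Thm.~3.4]{I}: for every \'etale hypercover $U$ of $X$,
the map
\[
\Real(m \mapsto \Et U_m) \to \Et X
\]
is a weak equivalence, where the realization $\Real$ is formed in pro-spaces.
The purpose of this paper is to prove that theorem directly from the
definitions.

The argument runs as follows. For $Y$ \'etale over $X$, collect the $n$th terms
of all the rigid hypercovers of $Y$ into one pro-object $R_nY$. The components of
a rigid hypercover can be shrunk around their marked points, so a map out of
$R_nY$ can be prescribed freely on those points. This makes $R_nY$ projective.
Every boundary of a simplex has a marked filler, and this makes $R_\bullet Y$ a
resolution of $Y$. Hence $n \mapsto R_nU_n$ and $n \mapsto R_nX$ are two
projective resolutions of $X$. Their connected components are the two sides of
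the theorem, and the Yoneda lemma compares them.

Several other proofs are known. Isaksen first compares the realization with
Friedlander's type $\sEt U$ of the simplicial scheme $U$, using truncated
realizations and an explicit calculation of finite colimits of pro-spaces. He then
quotes \cite[Prop.~8.1]{F}, which depends on a Whitehead theorem for pro-spaces.
Misamore \cite{Mis} avoids the Whitehead theorem by means of cocycle categories of
simplicial sheaves, working with pro-objects in the homotopy category. Hoyois
\cite{Ho} identifies $\Et X$ with the shape of the hypercomplete \'etale
$\infty$-topos, after which descent is formal; see also \cite{Be} and \cite{C}.
There the work lies in the identification, which needs the generalized Verdier
hypercovering theorem of \cite{DHI} and the cofinality, up to homotopy, of rigid
hypercovers among all hypercovers. We use none of these results. Apart from
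textbook material, our proof of descent quotes only the model structure on
pro-spaces in which the theorem is stated, with the description of its fibrant
objects.

The idea that \'etale homotopy comes from a projective resolution is not ours.
Barnea and Schlank \cite{BS} obtain the \'etale homotopy type as a derived functor
of connected components, by constructing a model structure on pro-simplicial
sheaves. Meffle \cite{Me}, following a remark of Bhatt and Scholze \cite{BhS},
computes the pro-\'etale homotopy type from one hypercover by weakly contractible
objects. These works are the closest to the present one. What we add is that
Friedlander's own system is already a resolution of the kind studied by Tierney
and Vogel \cite{TV}, and that this fact alone gives descent.

\subsection{Organization}

Section \ref{sctn:realization} derives the application to $\A^1$-homotopy theory.
Section \ref{sctn:descent} proves the descent theorem, for realizations and for
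homotopy colimits, and also Isaksen's comparison theorem for simplicial schemes.
The proofs rely on the geometry in Section \ref{sctn:rigid} and on the formal
facts about pro-spaces in Section \ref{sctn:pro}. Those two sections are
independent of each other and of the earlier results.

\subsection{Terminology}

A space is a simplicial set, and sets are regarded as discrete spaces. Pro-spaces
carry the simplicial model structure of \cite[Thm.~6.4]{I1}. All objects are
cofibrant, and $\Map(E,Z) = \lim_t \colim_s \Map(E^s,Z^t)$. We write $E_n$ for the
pro-set of $n$-simplices of a pro-space $E$. Homotopy limits and colimits are
given by the Bousfield--Kan formulas \cite{BK}, \cite[Ch.~18]{Hi}.

Schemes are locally Noetherian, and $\pi Y$ is the set of connected components of
$Y$. \'Etale maps need not be quasi-compact or separated. We write $\ol{Y}$ for the
set of geometric points of $Y$, with values in one fixed, sufficiently large,
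algebraically closed field of each characteristic. The particular convention does
not matter for descent. There all schemes are \'etale over $X$, and $\ol{Y}$ may be
the set of lifts of any fixed family of geometric points that covers $X$.

For an augmented simplicial scheme $U \to X$, let $M_kU = (\cosk^X_{k-1}U)_k$ be
the scheme of boundaries of $k$-simplices; thus $M_0U = X$ and
$M_1U = U_0 \times_X U_0$. We call $U$ a \dfn{hypercover} if every map
$U_k \to M_kU$ is \'etale and surjective. No finiteness is assumed.

\section{Etale Realizations}
\label{sctn:realization}

Fix a Noetherian scheme $S$. Let $\Spc(S)$ be the category of simplicial
presheaves on the schemes of finite type over $S$, or on the smooth ones. We use
the model structures of \cite[\S~2]{I}; see \cite{D} and \cite{DHI}. Each is a left
Bousfield localization of the objectwise projective structure. In the \'etale
(resp., Nisnevich) local projective structure, an objectwise fibrant presheaf $G$
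is fibrant when the following maps are weak equivalences:
\begin{enumerate}
\item $G(\coprod X^a) \to \prod G(X^a)$, for every finite family of schemes;
\item $G(X) \to \holim_m G(U_m)$, for every \'etale (resp., Nisnevich) hypercover
$U \to X$ in the site.
\end{enumerate}
The $\A^1$-local projective structure requires the same of
\begin{enumerate}
\item[(3)] $G(X) \to G(X \times \A^1)$, for every $X$.
\end{enumerate}

The \'etale realization is the extension of $\Et$ to $\Spc(S)$ that preserves
colimits and tensors with spaces. Its right adjoint sends a pro-space $Z$ to the
presheaf $G_Z = \Map(\Et(-),Z)$.

For a prime $p$, pro-spaces have a second simplicial model structure, with the
same cofibrations, whose weak equivalences are the larger class of
$\Z/p$-cohomology isomorphisms \cite{I2}.

\begin{thm}[{\cite[Thms.~2.2 and 2.6]{I}}] \label{thm:quillen}
The functor $\Et$ is left Quillen from the \'etale or Nisnevich local projective
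structure to pro-spaces. If $p$ is invertible on $S$, it is also left Quillen from
the $\A^1$-local projective structure to the $\Z/p$-cohomological structure.
\end{thm}

\begin{proof}
Since each $\Et X$ is cofibrant, $Z \mapsto G_Z$ takes trivial fibrations to
objectwise trivial fibrations. So $\Et$ preserves cofibrations. It now suffices to
show that $G_Z$ is fibrant whenever $Z$ is. Indeed, for a trivial cofibration $i$,
the map $\Map(\Et i,Z) = \Map(i,G_Z)$ is then a weak equivalence for all fibrant
$Z$, so $\Et i$ is a weak equivalence.

A rigid hypercover of a disjoint union consists of a rigid hypercover of each
summand. Hence $\Et$ preserves finite coproducts, which gives (1). Condition (2)
follows by applying $\Map(-,Z)$ to the second map of Theorem \ref{thm:descent}.

For the last statement it remains to check (3), and here we argue as in \cite{I}.
The $\Z/p$-cohomology of $\Et X$ is the \'etale cohomology of $X$
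\cite[Prop.~5.9]{F}, and $X \times \A^1 \to X$ induces an isomorphism on the latter
\cite[Cor.~VI.4.20]{Mi}.
\end{proof}

Representable presheaves are cofibrant, so we obtain the following.

\begin{cor}
The left derived functor of $\Et$ maps the local homotopy categories to the
homotopy category of pro-spaces. For $p$ invertible on $S$, it maps the
$\A^1$-homotopy category to the $\Z/p$-cohomological homotopy category. Its value
on a scheme $X$ is $\Et X$.
\end{cor}

\section{Hypercover Descent for the Etale Topological Type}
\label{sctn:descent}

The rigid hypercovers of a scheme $Y$ form a directed set $\HRR(Y)$, recalled in
Section \ref{sctn:rigid}. By definition, $\Et Y = \{\pi V\}_{V \in \HRR(Y)}$.

Fix a scheme $X$, and let $\cE$ be the category of \'etale $X$-schemes. For $Y$ in
$\cE$, put
\[
R_nY = \{V_n\}_{V \in \HRR(Y)}.
\]
Then $R_\bullet Y$ is a simplicial object of pro-$\cE$, augmented to $Y$ and
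functorial in $Y$, and
\[
(\Et Y)_n = \pi R_nY.
\]

The following lemma is a standard form of the principle that derived functors do
not depend on the resolution.

\begin{lem} \label{lem:yoneda}
Let $A \to B$ be a map of simplicial objects in a small category $\cP$. Suppose that
$\Hom(Q,A) \to \Hom(Q,B)$ is a weak equivalence for every $Q$ in $\cP$. Then for
every functor $F$ from $\cP^{\op}$ to Kan complexes, the map
$\holim_n F(B_n) \to \holim_n F(A_n)$ is a weak equivalence.
\end{lem}

\begin{proof}
In the objectwise projective structure on simplicial presheaves on $\cP$, the
presheaf $F$ is fibrant and $hA = \hocolim_n \Hom(-,A_n)$ is cofibrant. The Yoneda
lemma gives $\Map(hA,F) = \holim_n F(A_n)$. The space $hA(Q)$ is naturally weakly
equivalent to the simplicial set $\Hom(Q,A)$. So $hA \to hB$ is a weak equivalence
between cofibrant objects, and $\Map(-,F)$ takes it to a weak equivalence.
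\end{proof}

\begin{thm} \label{thm:descent}
For every hypercover $U$ of a scheme $X$, the natural maps
\[
\Real(m \mapsto \Et U_m) \to \Et X
\qquad\text{and}\qquad
\hocolim_m \Et U_m \to \Et X
\]
are weak equivalences of pro-spaces.
\end{thm}

\begin{proof}
Put $A_n = R_nU_n$ and $B_n = R_nX$, so that the augmentation of $U$ induces a
simplicial map $A \to B$. Let $\cP$ be the full subcategory of pro-$\cE$ on the
objects $A_n$ and $B_n$, and let $Q$ be one of these objects.

By Proposition \ref{prop:resolution}, the map
$\Hom(Q,R_\bullet U_m) \to \Hom(Q,U_m)$ is a weak equivalence for each $m$. Passing
to diagonals, we see that $\Hom(Q,A) \to \Hom(Q,U)$ is a weak equivalence. The same
proposition shows that $\Hom(Q,U)$ and $\Hom(Q,B)$ are contractible. Thus Lemma
\ref{lem:yoneda} applies. Taking $F(Q) = \Map(\pi Q,K)$, we find that
\[
\holim_n \Map\big((\Et X)_n,K\big) \to \holim_n \Map\big((\Et U_n)_n,K\big)
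\]
is a weak equivalence for every Kan complex $K$.

This is the hypothesis of Proposition \ref{prop:diagonal} for the map from
$m \mapsto \Et U_m$ to the constant simplicial object $\Et X$. The realization of
that constant object is $\Et X$. Its homotopy colimit is weakly equivalent to
$\Et X$ because the nerve of $\Delta$ is contractible.
\end{proof}

Now let $Y$ be a simplicial scheme. A rigid hypercover $W$ of $Y$ consists of rigid
hypercovers $W_{m,\bullet}$ of the schemes $Y_m$, with maps of rigid hypercovers over
all the simplicial operators of $Y$. These form a directed set $\HRR(Y)$, by Lemma
\ref{lem:refine}(a) applied for each $m$. Friedlander's pro-space $\sEt Y$ sends $W$
to the diagonal of $\pi W$. The projections $\Et Y_m \to \pi W_{m,\bullet}$ induce
the map in the next theorem.

\begin{thm}[{\cite[Thm.~3.3]{I}}] \label{thm:compare}
For every simplicial scheme $Y$, the map
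\[
\Real(m \mapsto \Et Y_m) \to \sEt Y
\]
induces an isomorphism of pro-sets in each simplicial degree, and it is a weak
equivalence.
\end{thm}

\begin{proof}
By Proposition \ref{prop:diagonal}, the map on $n$-simplices is
\[
\{\pi V_n\}_{V \in \HRR(Y_n)} \to \{\pi W_{n,n}\}_{W \in \HRR(Y)},
\]
given by reindexing along $W \mapsto W_{n,\bullet}$. This functor is cofinal
\cite[Cor.~4.6]{F}; here is the argument, in the manner of \cite[\S~6]{I}. Given
$V$, let $W_{m,\bullet}$ be the universal rigid hypercover of $Y_m$ that maps to $V$
over each of the finitely many simplicial operators $Y_m \to Y_n$ (Lemma
\ref{lem:refine}(a)). Universality supplies a map $W_{m,\bullet} \to W_{l,\bullet}$
over each operator $Y_m \to Y_l$, and these maps are functorial by uniqueness. So
$W$ lies in $\HRR(Y)$, and $W_{n,\bullet}$ refines $V$.

This proves the first claim. The second follows from Lemmas \ref{lem:detect} and
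\ref{lem:tot}.
\end{proof}

\section{Rigid Hypercovers}
\label{sctn:rigid}

\begin{defn}
A \dfn{rigid hypercover} of a scheme $Y$ is an augmented simplicial scheme
$V \to Y$ with decompositions
\[
V_k = \coprod_{y \in \ol{M_kV}} V_y \qquad (k \geq 0).
\]
Each $V_y$ is connected, is separated, \'etale and of finite type over $M_kV$, and
has a \dfn{marked point} $v_y \in \ol{V_y}$ lying over $y$. Degeneracies preserve
marked points. A map of rigid hypercovers over $f\colon Y' \to Y$ is a simplicial map
over $f$ that preserves marked points.
\end{defn}

The condition on degeneracies is left implicit in \cite[\S~6]{I}, where it enters
through the constructions. It is needed for $\HRR(Y)$ to be directed.

Two lifts of a map from a connected scheme through a separated \'etale map are equal
if they agree at one geometric point \cite[Cor.~I.3.13]{Mi}. So for rigid
hypercovers $V$ and $W$ we have:
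\begin{itemize}
\item[($*$)] a map $W_l \to V_k$ that preserves marked points is determined by its
composite with $V_k \to M_kV$.
\end{itemize}
By induction on $k$, there is at most one map of rigid hypercovers over a given $f$.

Part (a) of the next lemma combines the rigid pullbacks and products of
\cite[Ch.~4]{F} and \cite[\S~6]{I}. It shows that $\HRR(Y)$ is directed, and that
$\Et Y$ and $R_\bullet Y$ are functorial in $Y$. Part (b) is a rigid version of the
usual procedure for refining a hypercover \cite[\S~8]{AM}.

\begin{lem} \label{lem:refine}
\textup{(a)} Given finitely many maps $f_i\colon Y \to Y_i$ and rigid hypercovers
$V^i$ of $Y_i$, there is a rigid hypercover $W$ of $Y$ that maps to each $V^i$ over
$f_i$. It can be chosen to be universal: if $g\colon Y' \to Y$ is a map and
$W' \in \HRR(Y')$ maps to each $V^i$ over $f_ig$, then $W'$ maps to $W$ over $g$.

\textup{(b)} Let $V \in \HRR(Y)$, let $N \to V_n$ be \'etale, and choose a lift to
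$N$ of every marked point of $V_n$. Then there is a map $W \to V$ in $\HRR(Y)$ such
that $W_n \to V_n$ lifts to $N$, with marked points going to chosen points.
\end{lem}

\begin{proof}
(a) Suppose that $W$ and the maps $W \to V^i$ are defined in degrees below $k$. Let
$P$ be the fiber product over $M_kW$ of the schemes $M_kW \times_{M_kV^i} V^i_k$. It
is separated and \'etale over $M_kW$. The marked points of the $V^i_k$ give each
$y \in \ol{M_kW}$ a preferred lift $w_y$ to $P$. Let $W_y$ be the component of $P$
containing $w_y$, and set $W_k = \coprod_y W_y$. This defines the faces of $W_k$ and
the maps $W_k \to V^i_k$.

Let $T$ be a scheme with one marked point in each component. By construction, a map
$T \to P$ that takes marked points to preferred points lifts to a map $T \to W_k$
that preserves marked points. We use this twice.

First take $T = W_{k-1}$. The simplicial identities prescribe the faces of a
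degeneracy $s_j$, that is, a map $W_{k-1} \to M_kW$. Together with the composites
$W_{k-1} \to V^i_{k-1} \xrightarrow{s_j} V^i_k$, it gives a map to $P$ of the required
kind, and hence $s_j\colon W_{k-1} \to W_k$. The identities among the degeneracies
hold by ($*$). This completes the construction of $W$.

Next take $T = W'_k$. This extends the map $W' \to W$ from degrees below $k$ to degree
$k$, and the extension commutes with degeneracies by ($*$).

(b) Replace $N$ by a disjoint union of affine neighborhoods of the chosen points, one
over each component of $V_n$. Then $N \to V_n$ is separated and of finite type. For
each surjection $\sigma\colon [n] \to [k]$, pull $N$ back along
$\sigma^*\colon V_k \to V_n$, and let $N_k$ be the fiber product of these pullbacks over
$V_k$. Thus $N_n = N$, and $N_k = V_k$ for $k > n$.

Each $N_k \to V_k$ is separated, \'etale and of finite type. Since $\sigma^*$ preserves
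marked points, the marked points of $V_k$ have chosen lifts to $N_k$. For a surjection
$\eta\colon [k] \to [k-1]$, the degeneracy $\eta^*$ of $V$ lifts to the map
\[
N_{k-1} \to N_k, \qquad
\big(v,(a_\tau)_\tau\big) \mapsto \big(\eta^*v,(a_{\eta\sigma})_\sigma\big),
\]
which preserves chosen lifts. So the construction in (a) goes through with
$P = M_kW \times_{M_kV} N_k$, using the composites $W_{k-1} \to N_{k-1} \to N_k$ to
define degeneracies. It yields $W \to V$ together with the desired map
$W_n \to N_n = N$.
\end{proof}

Return to the category $\cE$ of \'etale $X$-schemes, and let $Q = R_nY$ with $Y$ in
$\cE$. We identify $\pi V_n$ with the set of marked points of $V_n$. This makes $\pi Q$
a pro-object in the category of sets over $\ol{X}$; write $\Hom_{\ol{X}}$ for maps of
such pro-objects. The next lemma says that $Q$ is free on $\pi Q$.

\begin{lem} \label{lem:free}
For every $C$ in pro-$\cE$, restriction to marked points is a bijection
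\[
\Hom(Q,C) \to \Hom_{\ol{X}}(\pi Q,\ol{C}).
\]
\end{lem}

\begin{proof}
Both sides are limits over the terms of $C$, so we may assume that $C$ lies in $\cE$.
The map is then
\[
\colim_V \Hom_X(V_n,C) \to \colim_V \Hom_{\ol{X}}(\pi V_n,\ol{C}).
\]
An element $\pi V_n \to \ol{C}$ of the target lifts the marked points of $V_n$ to
$N = V_n \times_X C$, so Lemma \ref{lem:refine}(b) gives surjectivity. If two maps
$V_n \to C$ agree on marked points, then their equalizer is an open subscheme $N$ of
$V_n$ containing those points. So the same lemma gives injectivity.
\end{proof}

\begin{prop} \label{prop:resolution}
Let $Q = R_nY$ with $Y$ in $\cE$. For every $Y'$ in $\cE$ and every hypercover $U$ of
$X$, the maps
\[
\Hom(Q,R_\bullet Y') \to \Hom(Q,Y')
\qquad\text{and}\qquad
\Hom(Q,U) \to \Hom(Q,X) = *
\]
are trivial Kan fibrations.
\end{prop}

\begin{proof}
The functor $\Hom(Q,-)$ preserves finite limits, and these may be formed levelwise. So
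the lifting property for $\partial\Delta[k] \to \Delta[k]$ says that $\Hom(Q,-)$ takes
\[
\{V_k\}_{V \in \HRR(Y')} \to \{M_kV\}_{V \in \HRR(Y')}
\qquad\text{and}\qquad
U_k \to M_kU
\]
to surjections. By Lemma \ref{lem:free}, it suffices that both maps have sections on
geometric points. For the first map, $y \mapsto v_y$ is a section, and it is natural in
$V$. The second gives a surjection of sets, so it has a section as well.
\end{proof}

\section{Realizations of Pro-spaces}
\label{sctn:pro}

It remains to show that weak equivalences of pro-spaces can be recognized from the
pro-sets of simplices. Call a Kan complex $K$ \dfn{coskeletal} if $K = \cosk_r K$ for
some $r$. The first lemma is well known.

\begin{lem} \label{lem:detect}
A map $f$ of pro-spaces is a weak equivalence if $\Map(f,K)$ is a weak equivalence for
every coskeletal Kan complex $K$.
\end{lem}

\begin{proof}
It suffices to show that $\Map(f,Z)$ is a weak equivalence for every fibrant pro-space
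$Z$. By \cite[Defn.~6.5, Prop.~6.6]{I1}, up to a retract $Z$ is indexed by a cofinite
directed set, and each map $Z^t \to \lim_{s<t} Z^s$ is a Kan fibration whose fibers have
no homotopy above some degree depending on $t$. Then $Z^t$ is a Kan complex with no
homotopy in large degrees, so it is homotopy equivalent to $\cosk_r Z^t$ for large $r$.
Hence each $\Map(f,Z^t)$ is a weak equivalence. For any pro-space $E$, the diagram
$t \mapsto \Map(E,Z^t)$ is Reedy fibrant, because $\Map(E,-)$ preserves finite limits and
Kan fibrations. So the limit $\Map(f,Z)$ is a weak equivalence.
\end{proof}

\begin{lem} \label{lem:tot}
For a pro-space $E$ and a coskeletal Kan complex $K$, there is a natural weak equivalence
$\Map(E,K) \to \holim_n \Map(E_n,K)$.
\end{lem}

\begin{proof}
Let $K = \cosk_r K$, and let $C$ be the cosimplicial space $n \mapsto \Map(E_n,K)$. It is
the filtered colimit of the Reedy fibrant cosimplicial spaces
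$C_s\colon n \mapsto \Map(E^s_n,K)$. So $C$ is Reedy fibrant, and $\Tot C \to \holim C$ is
a weak equivalence \cite[XI.4.4]{BK}. The partial totalization $\Tot_j$ is a finite limit,
so for $j \geq r$ we have
\[
\Tot_j C = \colim_s \Tot_j C_s = \colim_s \Map(\sk_j E^s,K) = \Map(E,K).
\]
Therefore $\Tot C = \lim_j \Tot_j C = \Map(E,K)$.
\end{proof}

Now let $m \mapsto E_{m,\bullet}$ be a simplicial pro-space $E$, so that $E_{m,n}$ is the
pro-set of $n$-simplices of its $m$th term. Its realization is the coend
$\Real E = \int^m E_{m,\bullet} \otimes \Delta[m]$, formed in pro-spaces.

\begin{prop} \label{prop:diagonal}
There is an isomorphism of pro-sets $(\Real E)_n \cong E_{n,n}$, natural in $E$ and $[n]$.
Let $\phi\colon E \to E'$ be a map of simplicial pro-spaces such that
\[
\holim_n \Map(E'_{n,n},K) \to \holim_n \Map(E_{n,n},K)
\]
is a weak equivalence for every Kan complex $K$. Then $\Real \phi$ and $\hocolim \phi$ are
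weak equivalences.
\end{prop}

\begin{proof}
The functor of $n$-simplices from spaces to sets has a right adjoint. Its extension to
pro-objects therefore has one too, and so preserves all colimits. Tensoring with
$\Delta[m]$ is the levelwise product. Hence
\[
(\Real E)_n = \int^m E_{m,n} \times \Delta[m]_n = E_{n,n}.
\]
For coskeletal $K$, Lemma \ref{lem:tot} now gives natural weak equivalences
\begin{align*}
\Map(\Real E,K) &\simeq \holim_n \Map(E_{n,n},K), \\
\Map(\hocolim E,K) &\simeq \holim_m \holim_n \Map(E_{m,n},K)
   \simeq \holim_n \Map(E_{n,n},K).
\end{align*}
The last step is the cofinality theorem \cite[XI.9.2]{BK} for the diagonal
$\Delta \to \Delta \times \Delta$, whose comma categories are the categories of simplices
of the contractible spaces $\Delta[m] \times \Delta[n]$. Lemma \ref{lem:detect} finishes
the proof.
\end{proof}

\begin{thebibliography}{DHI}

\bibitem[AM]{AM} M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Math.
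100, Springer, 1969.

\bibitem[BS]{BS} I.~Barnea and T.~M. Schlank, \emph{A projective model structure on
pro-simplicial sheaves, and the relative \'etale homotopy type}, Adv. Math. \textbf{291}
(2016), 784--858.

\bibitem[Be]{Be} J.~Berner, \emph{Etale homotopy theory of non-archimedean analytic
spaces}, arXiv:1708.03657.

\bibitem[BhS]{BhS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes},
Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[BK]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[C]{C} D.~Carchedi, \emph{On the \'etale homotopy type of higher stacks}, Higher
Structures \textbf{5} (2021), 121--185.

\bibitem[D]{D} D.~Dugger, \emph{Universal homotopy theories}, Adv. Math. \textbf{164}
(2001), 144--176.

\bibitem[DHI]{DHI} D.~Dugger, S.~Hollander and D.~C. Isaksen, \emph{Hypercovers and
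simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 9--51.

\bibitem[F]{F} E.~M. Friedlander, \emph{Etale homotopy of simplicial schemes}, Ann. of
Math. Studies 104, Princeton University Press, 1982.

\bibitem[Hi]{Hi} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math.
Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Ho]{Ho} M.~Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra
\textbf{222} (2018), 1859--1877.

\bibitem[I]{I} D.~C. Isaksen, \emph{Etale realization on the $\A^1$-homotopy theory of
schemes}, Adv. Math. \textbf{184} (2004), 37--63. Numbering follows arXiv:math/0106158.

\bibitem[I1]{I1} D.~C. Isaksen, \emph{A model structure on the category of pro-simplicial
sets}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2805--2841.

\bibitem[I2]{I2} D.~C. Isaksen, \emph{Completions of pro-spaces}, Math. Z. \textbf{250}
(2005), 113--143.

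\bibitem[Me]{Me} P.~Meffle, \emph{The pro-\'etale homotopy type}, arXiv:2503.18726.

\bibitem[Mi]{Mi} J.~S. Milne, \emph{Etale cohomology}, Princeton University Press, 1980.

\bibitem[Mis]{Mis} M.~D. Misamore, \emph{\'Etale homotopy types and bisimplicial
hypercovers}, arXiv:1002.3532.

\bibitem[MV]{MV} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes},
Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[TV]{TV} M.~Tierney and W.~Vogel, \emph{Simplicial resolutions and derived
functors}, Math. Z. \textbf{111} (1969), 1--14.

\end{thebibliography}

\end{document}
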